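\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathcal P}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}

\title[The upper tail of a tagged particle in ASEP]{The upper tail of a tagged particle in asymmetric simple exclusion, by time reversal and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_t$ be the position of a tagged particle in the nearest-neighbor asymmetric simple exclusion process on $\Z$, started from a Bernoulli product measure. Sethuraman and Varadhan proved an upper tail large deviation principle for $X_t/t$ with an explicit rate function. We give a short, self-contained proof of their theorem, for all drifts, densities and upper tail velocities.

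The proof rests on two facts. The particles behind the tagged one change its upper tail probabilities by at most a constant factor, and exchanging the densities on its two sides tilts its law by an explicit exponential. Together these determine $E[e^{\lambda X_t}]$ up to a constant factor, uniformly in $t\geq 0$ and $\lambda\geq 0$.
\end{abstract}

\maketitle

\section{Introduction}

In the asymmetric simple exclusion process (ASEP) on $\Z$, each site holds at most one particle. Every particle attempts to step right at rate $p$ and left at rate $q=1-p$, and an attempt succeeds when the target site is vacant. We take $1/2<p\leq 1$, so that the drift $\gamma=p-q$ lies in $(0,1]$. The case $p=1$ is the totally asymmetric process (TASEP). The Bernoulli product measures $\nu_\rho$ are invariant; see \cite{Liggett} for background.

Fix $\rho\in(0,1)$. Start from $\nu_\rho$ conditioned to have a particle at the origin, and let $X_t$ be the position of that particle at time $t$. We write $\P_\rho$ and $\E_\rho$ for the process measure and its expectation. Our subject is the probability that $X_t$ exceeds its typical value by an amount of order $t$. Throughout,
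\[
a=1-\rho,\qquad \tau=q/p\in[0,1),\qquad K=\prod_{j\geq 1}\frac{1}{1-\tau^j}<\infty .
\]

\medskip
\noindent{\bf Plan of the article.}
The rest of this section reviews what is known, outlines the argument and records its sources. Section \ref{sec:results} contains the results. The two ingredients are stated in Section \ref{sec:prelim}, applied in Section \ref{sec:main}, and proved in Sections \ref{sec:comparison} and \ref{sec:reversal}. Section \ref{sec:lower} gives a by-product for the lower tail, which the main theorem does not need.

\subsection{Known formulas and large deviations}
Under $\P_\rho$, the ratio $X_t/t$ converges in probability to $\gamma a$ \cite{Kipnis}, \cite{Saada}. In TASEP, $X_t$ is a Poisson process with rate $a$. In ASEP, Ferrari and Fontes \cite{FF} showed that it differs from a Poisson process with rate $\gamma a$ by an error with a bounded exponential moment. The error depends on the Poisson process, so this does not determine the large deviations.

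Sethuraman and Varadhan \cite{SV} proved that $\P_\rho(X_t\geq At)$ decays at the exponential rate
\begin{equation}\label{eq:rate}
I_\gamma(A)=\begin{cases}
\displaystyle A\log\frac{A}{\gamma a}-A+\gamma a & \text{for } \gamma a\leq A<\gamma,\\[2ex]
\displaystyle A\log\frac{c_A}{a}-pc_A-\frac{q}{c_A}+1-\gamma\rho & \text{for } A\geq\gamma,
\end{cases}
\end{equation}
where $c_A=\big(A+\sqrt{A^2+4pq}\big)/(2p)$. Their lower bounds come from changes of measure, analyzed with the hydrodynamic limit and with laws of large numbers for a particle bordering an empty region. Their upper bounds combine a superexponential estimate for the flux, the Hopf--Lax formula, an estimate for the lead particle of a step profile, and a constrained variational problem. We know of no other proof.

They also point out, in \cite[Section 1.1]{SV}, that the G\"artner--Ellis theorem would apply if the pressure $\lim_t t^{-1}\log \E_\rho[e^{\lambda X_t}]$ were known to be smooth. We take this route, by computing the pressure for $\lambda\geq0$.

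\subsection{Discussion of the proof}
For $\alpha,\beta\in(0,1]$, let $\P_{\alpha,\beta}$ and $\E_{\alpha,\beta}$ refer to ASEP with the tagged particle initially at the origin and the other sites independently \emph{vacant}, with probability $\alpha$ on the left and $\beta$ on the right. Thus $\P_\rho=\P_{a,a}$, while under $\P_{1,1}$ the tagged particle is a free random walk.

Fix $z\geq 1$, put $c=az$, and let $\asymp$ denote equality up to a factor of at most $K$. There are two operations on $\E_{\alpha,\beta}[z^{X_t}]$.
\begin{itemize}
\item \emph{Comparison.} Changing $\alpha$ costs at most a factor $K$.
\item \emph{Reversal.} The parameters $\alpha$ and $\beta$ may be exchanged, if $z$ is replaced by $z\beta/\alpha$ and the result is multiplied by $e^{\gamma(\alpha-\beta)t}$.
\end{itemize}
When $c\leq 1$, we choose $\alpha=c$, so that the reversal removes $z$ altogether:
\[
\E_{a,a}[z^{X_t}]\asymp \E_{c,a}[z^{X_t}]=e^{\gamma(c-a)t}.
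\]
When $c>1$, we go as far as $\alpha=1$, reverse, and compare once more:
\[
\E_{a,a}[z^{X_t}]\asymp \E_{1,a}[z^{X_t}]=e^{\gamma\rho t}\,\E_{a,1}[c^{X_t}]\asymp e^{\gamma\rho t}\,\E_{1,1}[c^{X_t}].
\]
The last expectation concerns a single free particle. These two lines produce the two branches of \eqref{eq:rate}, and the change of branch at $A=\gamma$ occurs because a vacancy probability cannot exceed $1$. Each operation is justified by a short computation with the generator of finitely many particles.

\subsection{Connections with earlier work}
The tools have well-known antecedents.

The intertwining behind the comparison, \eqref{eq:intertwine} below, is a form of Sch\"utz's self-duality of ASEP \cite{Schutz}; see also \cite{BCS}, \cite{Kuan}. We include its proof. Its weights form a blocking measure on particle labels, and such measures on labels are a familiar means of controlling second-class particles, as in Bal\'azs and Sepp\"al\"ainen \cite{BS}.

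The reversal extends the time reversal argument for Burke's theorem, which gives the Poisson law in TASEP (cf.\ \cite{Kipnis}). Derrida and Gerschenfeld \cite{DG} found a related symmetry for the current in diffusive systems with step initial density. The consequence $\E_{\alpha,\beta}[(\alpha/\beta)^{X_t}]=e^{\gamma(\alpha-\beta)t}$ is an identity of the type of Rains \cite{Rains} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. The idea of changing the density on one side to make an exponential moment exact, and then comparing, comes from \cite{EJS}. Landon and Sosoe \cite{LS} applied it to the stochastic six vertex model and the ASEP current. In zero-range language, the identity corresponds to the product eigenvectors of tilted generators used by Harris, R\'akos and Sch\"utz \cite{HRS}.

What we add is the two-sided comparison for the tagged particle, the reversal identity for its whole law, and the observation that alternating them gives both branches of the rate function.

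\section{Results}\label{sec:results}

All statements hold for every $0<\gamma\leq 1$ and $0<\rho<1$.

\subsection{Exponential moments}
For $\lambda\geq 0$, write $c=ae^\lambda$ and define
\begin{equation}\label{eq:Lambda}
\Lambda(\lambda)=\begin{cases}
\gamma(c-a) & \text{for } c\leq 1,\\
\gamma\rho+pc+q/c-1 & \text{for } c\geq 1.
\end{cases}
\end{equation}

\begin{thm}\label{thm:moments}
For all $t\geq0$ and $\lambda\geq 0$,
\[
e^{t\Lambda(\lambda)}\leq \E_\rho\big[e^{\lambda X_t}\big]\leq K^2e^{t\Lambda(\lambda)}.
\]
\end{thm}

\subsection{Upper tail large deviation principle}

\begin{thm}\label{thm:ldp}
For every $A\geq\gamma(1-\rho)$,
\[
\lim_{t\to\infty}\frac1t\log\P_\rho(X_t\geq At)=-I_\gamma(A).
\]
Moreover, $\P_\rho(X_t\geq At)\leq K^2e^{-tI_\gamma(A)}$ for every $t\geq 0$.
\end{thm}

The limit is the large deviation principle of \cite[Corollary 2.10]{SV}, which comprises the probability bounds in Theorems 2.1, 2.2, 2.7 and 2.8 there. The particular changes of measure and variational problems through which \cite{SV} reaches it are neither used nor rederived here.

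\subsection{A lower tail bound}

\begin{prop}\label{prop:lower}
For $0\leq A<\gamma(1-\rho)$, with $0\log 0=0$,
\[
\liminf_{t\to\infty}\frac1t\log\P_\rho(X_t\leq At)\geq-\Big(A\log\frac{A}{\gamma a}-A+\gamma a\Big).
\]
\end{prop}

For TASEP this is the bound in \cite[Theorem 2.3]{SV}, and for ASEP it improves the bound in \cite[Proposition 2.4]{SV}. We do not claim a matching upper bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Labeled particles}\label{sec:construction}
We use the usual construction with clocks attached to particles. A configuration is a strictly increasing sequence of integers $x=(x_i)_{i\in J}$, where $J\subset\Z$ is an interval containing $0$. We set $x_i=-\infty$ for labels to the left of $J$, and $x_i=+\infty$ for labels to its right. Each $i\in\Z$ has two Poisson clocks, with rates $p$ and $q$, all independent. When they ring, we apply respectively
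\begin{equation}\label{eq:updates}
x_i\mapsto\min\{x_i+1,\,x_{i+1}-1\},\qquad x_i\mapsto\max\{x_i-1,\,x_{i-1}+1\}.
\end{equation}
Call a label \emph{silent} if neither of its clocks rings during $[0,t]$. Almost surely there are infinitely many silent labels in each direction. They cut the system into finite blocks, in each of which the updates are performed in chronological order. The tagged position is $X_t=x_0(t)$, and $\P_x$ is the law of the process started from $x$. Two properties follow at once.

\smallskip
{\it Monotonicity.} The maps \eqref{eq:updates} are nondecreasing in every coordinate. Hence, with common clocks, $x\leq x'$ coordinatewise implies $x(t)\leq x'(t)$. Infinite coordinates are allowed.

\smallskip
{\it Truncation.} Delete the particles with $|i|>M$, and discard any rings of the clocks of $\pm M$. This does not alter $X_t$ once both $(-M,0)$ and $(0,M)$ contain a silent label. Hence the law of $X_t$ in the truncated system converges to the original one as $M\to\infty$.

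\smallskip
Under $\P_{\alpha,\beta}$, initially $x_0=0$ and the gaps $x_{i+1}-x_i-1$ are independent and geometric. A gap is at least $j$ with probability $\alpha^j$ if $i<0$, and $\beta^j$ if $i\geq 0$. A parameter equal to $1$ means that there are no particles on that side.

\subsection{Comparison}
The following is proved in Section \ref{sec:comparison}.

\begin{prop}\label{prop:comparison}
Let $0<\alpha\leq\alpha'\leq1$ and $0<\beta\leq 1$. For all $t\geq 0$ and $r\in\R$,
\begin{equation}\label{eq:comparison}
\P_{\alpha',\beta}(X_t\geq r)\leq\P_{\alpha,\beta}(X_t\geq r)\leq K\,\P_{\alpha',\beta}(X_t\geq r).
\end{equation}
\end{prop}

For $z>1$ we have $z^{X_t}=\sum_{n\in\Z}(z^n-z^{n-1})\one(X_t\geq n)$, a sum with positive coefficients. Hence, for all $z\geq1$,
\begin{equation}\label{eq:comparison-mgf}
\E_{\alpha',\beta}[z^{X_t}]\leq\E_{\alpha,\beta}[z^{X_t}]\leq K\,\E_{\alpha',\beta}[z^{X_t}].
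\end{equation}

\subsection{Reversal}
The following is proved in Section \ref{sec:reversal}.

\begin{prop}\label{prop:reversal}
For all $\alpha,\beta\in(0,1]$, $t\geq0$ and $n\in\Z$,
\begin{equation}\label{eq:reversal}
\P_{\alpha,\beta}(X_t=n)=e^{\gamma(\alpha-\beta)t}\,(\beta/\alpha)^n\,\P_{\beta,\alpha}(X_t=n).
\end{equation}
\end{prop}

Multiplying by $z^n$ and summing over $n$ gives, for $z>0$,
\begin{equation}\label{eq:reversal-mgf}
\E_{\alpha,\beta}[z^{X_t}]=e^{\gamma(\alpha-\beta)t}\,\E_{\beta,\alpha}\big[(z\beta/\alpha)^{X_t}\big].
\end{equation}

\section{Upper and lower bounds}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:moments}}
Let $z=e^\lambda\geq 1$ and $c=az\geq a$.

Suppose $c\leq1$. By \eqref{eq:comparison-mgf}, $\E_{a,a}[z^{X_t}]$ lies between $1$ and $K$ times $\E_{c,a}[z^{X_t}]$. By \eqref{eq:reversal-mgf}, the latter equals $e^{\gamma(c-a)t}=e^{t\Lambda(\lambda)}$.

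Suppose $c\geq1$. By \eqref{eq:comparison-mgf} and \eqref{eq:reversal-mgf}, $\E_{a,a}[z^{X_t}]$ lies between $1$ and $K$ times
\[
\E_{1,a}[z^{X_t}]=e^{\gamma\rho t}\,\E_{a,1}[c^{X_t}].
\]
Since $c\geq 1$, \eqref{eq:comparison-mgf} applies again, and $\E_{a,1}[c^{X_t}]$ lies between $1$ and $K$ times $\E_{1,1}[c^{X_t}]=e^{t(pc+q/c-1)}$. \qed

\subsection{Proof of Theorem \ref{thm:ldp}}
This is the standard G\"artner--Ellis argument \cite[Section 2.3]{DZ}. We write it out because only $\lambda\geq0$ is available.

\smallskip
{\it Step 1.} The derivative $\Lambda'(\lambda)$ equals $\gamma c$ for $c\leq1$ and $pc-q/c$ for $c\geq1$. These agree at $c=1$, so $\Lambda'$ increases continuously and strictly from $\gamma a$ to $\infty$. For $A\geq\gamma a$, let $\lambda_A\geq 0$ solve $\Lambda'(\lambda_A)=A$. Then $ae^{\lambda_A}$ equals $A/\gamma$ if $A\leq\gamma$, and $c_A$ if $A\geq\gamma$. Substitution in \eqref{eq:Lambda} gives
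\[
\lambda_AA-\Lambda(\lambda_A)=I_\gamma(A).
\]
In particular, $I_\gamma$ is continuous. Markov's inequality and Theorem \ref{thm:moments}, with $\lambda=\lambda_A$, yield $\P_\rho(X_t\geq At)\leq K^2e^{-tI_\gamma(A)}$.

\smallskip
{\it Step 2.} Fix $B>A$ and $0<\epsilon<B-A$. Let $\lambda=\lambda_B>0$ and $d\Q_t=e^{\lambda X_t}d\P_\rho/\E_\rho[e^{\lambda X_t}]$. For $0<h<\lambda$, Markov's inequality and Theorem \ref{thm:moments} give
\[
\Q_t\big(\pm(X_t-Bt)>\epsilon t\big)\leq K^2\exp\big\{t\big[\Lambda(\lambda\pm h)-\Lambda(\lambda)\mp hB-h\epsilon\big]\big\}.
\]
The bracket is $-h\epsilon+o(h)$, hence negative for small $h$. So the event $D=\{|X_t-Bt|\leq\epsilon t\}$ satisfies $\Q_t(D)\to1$, and
\[
\P_\rho(X_t\geq At)\geq\P_\rho(D)\geq e^{t\Lambda(\lambda)-\lambda(B+\epsilon)t}\,\Q_t(D)=e^{-t(I_\gamma(B)+\lambda\epsilon)}\,\Q_t(D).
\]
The lower bound follows on letting $t\to\infty$, then $\epsilon\downarrow0$, then $B\downarrow A$. \qed

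\section{Proof of Proposition \ref{prop:comparison}: Comparison}\label{sec:comparison}

{\it Step 1.} The gaps behind the tagged particle can be coupled to be at least as large under $\alpha'$ as under $\alpha$. Monotonicity then gives the first inequality in \eqref{eq:comparison}.

In particular $\P_{1,\beta}(X_t\geq r)\leq\P_{\alpha',\beta}(X_t\geq r)$, so it suffices to prove the second inequality for $\alpha'=1$. It follows by averaging from
\begin{equation}\label{eq:quenched}
\P_x(X_t\geq r)\leq K\,\P_{x^+}(X_t\geq r),
\end{equation}
where $x$ is any configuration and $x^+$ is obtained by deleting its particles with negative labels. By truncation, we may take $x=(x_{-k},\dots,x_m)$ finite.

\smallskip
{\it Step 2.} For a set $S=\{s_0<\dots<s_m\}\subset\{-k,\dots,m\}$ of $m+1$ labels, let
\[
x_S=(x_{s_0},\dots,x_{s_m}),\qquad d(S)=\sum_{j=0}^m(j-s_j).
\]
We regard $x_S$ as a configuration with labels $0,\dots,m$. The numbers $j-s_j$ are nonnegative and nonincreasing in $j$, so they form a partition of the integer $d(S)$, and this partition determines $S$. By Euler's generating function for partitions, with $0^0=1$,
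\begin{equation}\label{eq:euler}
\sum_S\tau^{d(S)}\leq K.
\end{equation}

Let $L$ and $L^+$ be the generators of ASEP with labels $-k,\dots,m$ and $0,\dots,m$ respectively. For bounded $f$, define $\Gamma f(x)=\sum_S\tau^{d(S)}f(x_S)$. We claim that
\begin{equation}\label{eq:intertwine}
L\Gamma f=\Gamma L^+f.
\end{equation}
Indeed, a jump of a particle outside $S$ does not change $x_S$. A jump of a particle in $S$ that is allowed in $x$ is also allowed in $x_S$, and contributes equally to both sides. Thus $\Gamma L^+f(x)-L\Gamma f(x)$ consists of the jumps in $x_S$ onto the site of a particle outside $S$.

These jumps come in pairs. Take $i$ with $x_{i+1}=x_i+1$, a set $S$ containing $i$ but not $i+1$, and the set $S'$ obtained from $S$ by replacing $i$ with $i+1$. The right jump from $x_S$ to $x_{S'}$ and the left jump from $x_{S'}$ to $x_S$ contribute
\[
\big(p\tau^{d(S)}-q\tau^{d(S')}\big)\big(f(x_{S'})-f(x_S)\big).
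\]
This vanishes, since $d(S)=d(S')+1$ and $p\tau=q$. So \eqref{eq:intertwine} holds. The operators are bounded, and therefore $e^{tL}\Gamma=\Gamma e^{tL^+}$.

\smallskip
{\it Step 3.} Take $f(y)=\one(y_0\geq r)$. The term $S=\{0,\dots,m\}$ shows that $\Gamma f(x)\geq\one(x_0\geq r)$ for every $x$. Hence
\[
\P_x(X_t\geq r)\leq e^{tL}\Gamma f(x)=\Gamma e^{tL^+}f(x)=\sum_S\tau^{d(S)}\,\P_{x_S}(X_t\geq r).
\]
Since $s_j\leq j$, we have $x_S\leq x^+$ coordinatewise. Monotonicity and \eqref{eq:euler} now give \eqref{eq:quenched}. \qed

\section{Proof of Proposition \ref{prop:reversal}: Reversal}\label{sec:reversal}

{\it Step 1.} Keep only the particles with $|i|\leq M$. Their labels are $-k,\dots,m$, where $k=M$ if $\alpha<1$ and $k=0$ if $\alpha=1$, and $m$ is determined by $\beta$ in the same way. Reduce the left jump rate of particle $-k$ to $q\alpha$, and the right jump rate of particle $m$ to $p\beta$.

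Let $L$ now denote the generator matrix of this chain, and $\P^M_{\alpha,\beta}$ its law when started with $x_0=0$ and geometric gaps as before. By truncation, it is enough to prove \eqref{eq:reversal} for $\P^M_{\alpha,\beta}$ and $\P^M_{\beta,\alpha}$. Put
\[
w(x)=\alpha^{-x_{-k}}\beta^{x_m}.
\]
When $x_0=0$, the gaps on the two sides add up to $-x_{-k}-k$ and $x_m-m$. So the initial law is $Cw(x)\one(x_0=0)$ for a constant $C$.

\smallskip
{\it Step 2.} Let $L^*$ be the generator obtained from $L$ by interchanging $p$ and $q$, and let $\theta=\gamma(\alpha-\beta)$. We claim that, for all configurations $x,y$,
\begin{equation}\label{eq:balance}
w(x)L(x,y)=w(y)\,(L^*+\theta\,\mathrm{Id})(y,x).
\end{equation}
Suppose $y$ is obtained from $x$ by moving particle $i$ one step to the right. Let $u=\beta$ if $i=m$ and $u=1$ otherwise; let $v=\alpha$ if $i=-k$ and $v=1$ otherwise. Then $u\,w(x)=v\,w(y)$, and
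\[
L(x,y)=pu,\qquad L^*(y,x)=pv,\qquad L(y,x)=qv,\qquad L^*(x,y)=qu.
\]
This gives \eqref{eq:balance} for both $(x,y)$ and $(y,x)$, and so off the diagonal.

For the diagonal, let $g(x)$ be the number of nonzero gaps in $x$. Each such gap admits one right jump and one left jump, of total rate $p+q=1$. Adding the outward jumps of the two end particles,
\[
-L(x,x)=g(x)+q\alpha+p\beta,\qquad -L^*(x,x)=g(x)+p\alpha+q\beta.
\]
Thus $L(x,x)=L^*(x,x)+\theta$, and \eqref{eq:balance} is proved.

The matrices have bounded entries, with boundedly many nonzero ones in each row and column. So \eqref{eq:balance} passes to powers, and then to the exponential series:
\begin{equation}\label{eq:balance-t}
w(x)\,e^{tL}(x,y)=e^{\theta t}\,w(y)\,e^{tL^*}(y,x).
\end{equation}

\smallskip
{\it Step 3.} Multiply \eqref{eq:balance-t} by $C$, and sum over $x,y$ with $x_0=0$ and $y_0=n$. The left side becomes $\P^M_{\alpha,\beta}(X_t=n)$. On the right side, translate both configurations by $-n$. This preserves $e^{tL^*}$, while $w(y)=(\beta/\alpha)^nw(y-n)$. We obtain
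\[
\P^M_{\alpha,\beta}(X_t=n)=e^{\theta t}(\beta/\alpha)^n\,\P^*(X_t=-n),
\]
where $\P^*$ is the law of the $L^*$-chain with the initial law of Step 1. The reflection $(x_i)\mapsto(-x_{-i})$ restores the roles of $p$ and $q$ and exchanges the two sides, so it carries $\P^*$ to $\P^M_{\beta,\alpha}$. Hence $\P^*(X_t=-n)=\P^M_{\beta,\alpha}(X_t=n)$. \qed

\medskip
This completes the proofs of Theorems \ref{thm:moments} and \ref{thm:ldp}.

\section{Proof of Proposition \ref{prop:lower}: A lower tail bound}\label{sec:lower}

Let $0<b<a$, and let $D=\{r\leq X_t\leq r'\}$ with $r\leq r'\leq At$. By the first inequality in \eqref{eq:comparison}, $\P_{a,a}(X_t\leq At)\geq\P_{b,a}(D)$. Applying \eqref{eq:reversal}, and then both inequalities in \eqref{eq:comparison}, we get
\begin{align*}
\P_\rho(X_t\leq At)&\geq e^{-\gamma(a-b)t}(a/b)^{r}\,\P_{a,b}(D)\\
&\geq e^{-\gamma(a-b)t}(a/b)^{r}\Big[K^{-1}\P_{b,b}(X_t\geq r)-\P_{b,b}(X_t>r')\Big].
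\end{align*}

If $A>0$, take $b<A/\gamma$, $r=(\gamma b-\epsilon)t$ with $\epsilon>0$, and $r'=At$. Under $\P_{b,b}$, we have $X_t/t\to\gamma b$ in probability \cite{Kipnis}, \cite{Saada}, so the bracket tends to $1/K$. The bound follows on letting $t\to\infty$, then $\epsilon\downarrow0$ and $b\uparrow A/\gamma$.

If $A=0$, take $r=r'=0$ and let $b\downarrow0$ with $t$ fixed. With probability tending to $1$, all initial gaps between the nearest silent labels on the two sides of $0$ vanish, and then $X_t=0$. The bracket again tends to $1/K$, so $\P_\rho(X_t\leq0)\geq K^{-1}e^{-\gamma at}$. \qed

\end{document}
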